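\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\RM}{\mathbb{R}\mathcal{M}}
\newcommand{\RMbar}{\mathbb{R}\overline{\mathcal{M}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Getzler--Ionel vanishing for real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Getzler conjectured, and Ionel proved, that tautological classes of degree at least $g$ vanish on $\M_{g,n}$. We solve the corresponding problem for real curves with conjugate pairs of marked points, where the threshold is half as large. We show that: (i) tautological classes of degree greater than $g/2$ vanish on the space of stable real curves whose nodes are all real; (ii) on smooth real curves with $k$ ovals, classes of positive degree greater than $(g-k)/2$ vanish. Both bounds are sharp in every genus as soon as there are two marked pairs. The vanishing comes from a closed generating series for a family of double ramification relations.
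\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The vanishing problem for real curves}
Let $\Mbar_{g,n}$ denote the Deligne--Mumford space of stable pointed curves. Getzler \cite{Ge} conjectured that a monomial of degree at least $g$ in the $\psi$ classes is supported on its boundary. This was proved by Ionel \cite{Io}, following the work of Looijenga \cite{Lo} on $\M_g$. The boundary terms were later shown to be tautological \cite{FP,GV}. An essential feature of the bound is that it does not depend on $n$.

We determine the corresponding bound for real curves. A \emph{real curve} is a complex curve $C$ with an antiholomorphic involution $\sigma$. Let $\RMbar_{g,n}$ be the moduli space of stable real curves of genus $g$ with $n$ conjugate pairs of marked points $(z_i,\bar z_i)$, where $\bar z_i=\sigma(z_i)$ (cf.\ \cite{Se,GZ}). It is the compact orbifold that underlies real Gromov--Witten theory. Forgetting $\sigma$ gives a map
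\[
\rho\colon\RMbar_{g,n}\to\Mbar_{g,2n}.
\]

A node of a real curve is either \emph{real}, that is, fixed by $\sigma$, or one of a conjugate pair. Curves with a real node form the walls between the topological types of smooth real curves. Curves with a conjugate pair of nodes form a locus of real codimension two, which plays the role of the boundary divisor. We denote the complement of this locus by
\[
\U_{g,n}\subset\RMbar_{g,n}.
\]
It contains the smooth real curves of all topological types.

Cohomology has rational coefficients, and a class of \emph{degree} $d$ is an element of $H^{2d}$. For an open subset $V\subset\RMbar_{g,n}$, let $R^*(V)\subset H^*(V)$ be the pullback of the tautological ring of $\Mbar_{g,2n}$. We will see that $R^*(\U_{g,n})$ is generated by the cotangent classes $\psi_1,\dots,\psi_n$ at $z_1,\dots,z_n$ and by $\kappa_2,\kappa_4,\dots$. Unless stated otherwise,
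\[
g\ge2,\qquad n\ge1,\qquad h=\lfloor g/2\rfloor .
\]

The complex results give $R^d(\U_{g,n})=0$ for $d\ge g$. We know of no better published bound, even for smooth curves. Our main result halves it.

\begin{theorem}\label{thm:vanishing}
For every $n$, we have
\[
R^d(\U_{g,n})=0\qquad\text{for } d>g/2 .
\]
For $d\le g/2$, the group $R^d(\U_{g,n})$ is spanned by the monomials in $\psi$ and $\kappa$ classes with at most $h-d$ factors of $\kappa$ classes.
\end{theorem}

\subsection{Sharpness of the bound}
The connected components of the fixed locus of $\sigma$ on a smooth curve are called \emph{ovals}. Let $\RM^k_{g,n}\subset\U_{g,n}$ be the locus of smooth curves with $k$ ovals. For $k=0$, the quotient $C/\sigma$ is the closed non-orientable surface with $g+1$ crosscaps. The characteristic classes of such surfaces are understood in a stable range by the work of Wahl \cite{Wa} (see also \cite{ERW}). The following result reaches the top degree.

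\begin{theorem}\label{thm:monomials}
Let $a_1,\dots,a_n$ be non-negative integers with sum $d\le h$.
\begin{enumerate}
\item[(i)] If $d<h$, or if some $a_i$ is odd, then $\prod_i\psi_i^{a_i}$ is nonzero on $\RM^0_{g,n}$, and hence on $\U_{g,n}$.
\item[(ii)] If $g$ is even, $d=h$ and all $a_i$ are even, then $\prod_i\psi_i^{a_i}=0$ on $\U_{g,n}$.
\end{enumerate}
\end{theorem}

In particular $\psi_1^{h-1}\psi_2\ne0$, so Theorem~\ref{thm:vanishing} is sharp for all $g\geq 2$ and $n\ge2$. For $g\not\equiv1\pmod4$, the two theorems decide the vanishing of every monomial in the $\psi$ classes. For $g\equiv1\pmod4$, they leave open the monomials of degree exactly $h$ whose exponents are all even.

The top tautological group of $\M_{g,n}$ has rank $n$ by Buryak, Shadrin and Zvonkine \cite{BSZ}. For $g\ge4$ its real counterpart grows much faster.

\begin{corollary}\label{cor:rank}
For $V=\U_{g,n}$ and for $V=\RM^0_{g,n}$, we have
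\[
\sum_{\substack{1\le s\le h\\ s\equiv h \ (\mathrm{mod}\ 2)}}\binom ns\ \le\ \dim R^h(V)\ \le\ \binom{n+h-1}{h}.
\]
Hence, for fixed $g$, the rank of $R^h(V)$ is $n^h/h!+O(n^{h-1})$.
\end{corollary}

\subsection{Smooth curves with ovals}
A smooth real curve is \emph{dividing} if its ovals disconnect it. This property and the numbers $g$ and $k$ determine its topological type. Each oval lowers the threshold by one half.

\begin{theorem}\label{thm:ovals}
We have $R^d(\RM^k_{g,n})=0$ for $d>\max\{0,(g-k)/2\}$. If $k\le g$ and $n\ge2$, then the tautological group of degree $\lfloor (g-k)/2\rfloor$ is nonzero for each topological type with $k$ ovals.
\end{theorem}

\subsection{Methods}
Our input is Pixton's double ramification relation, proved by Clader and Janda \cite{CJ}. The technique of taking coefficients in such a relation and forgetting auxiliary points goes back to Morita \cite{Mo} and Randal-Williams \cite{RW}. It was applied to Getzler's conjecture in \cite{CGJZ,CJWZ}, and the resulting coefficients were organized into generating series in \cite{JW}.

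On a real curve, the quadratic form in the relation becomes bilinear in the symmetric and antisymmetric parts of the ramification vector. This allows us to take the coefficient of a \emph{square} at each auxiliary point, which is the origin of the factor two. The resulting sum over graphs is the tree expansion of the Abhyankar--Gurjar inversion formula (cf.\ \cite{BCW}) for the map $x\mapsto x-x^2/2$. Its coefficients resemble those of the half-spin relations of \cite{KLLS}. For the non-vanishing, we use Faber's pairing \cite{Fa} in genus $h$.

\medskip

Section~\ref{sec:prelim} sets up the intersection calculus on $\RMbar_{g,n}$. Section~\ref{sec:series} computes the generating series, and Section~\ref{sec:vanishing} deduces Theorems~\ref{thm:vanishing} and~\ref{thm:monomials}(ii). Section~\ref{sec:nonvanishing} proves the non-vanishing results, and Section~\ref{sec:ovals} treats curves with ovals.

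\section{Tautological classes on the moduli space of real curves}\label{sec:prelim}

\subsection{The double ramification relation}
A \emph{strata class} on $\Mbar_{g,m}$ is a class $\xi_{\Gamma*}(\gamma)$, where $\xi_\Gamma$ is the gluing map of a stable graph $\Gamma$ and $\gamma$ is a monomial in $\psi$ and $\kappa$ classes (cf.\ \cite{GP}). The strata classes whose graphs have no vertex of genus $g$ span an ideal of the tautological ring.

Let $K_i$ be the pullback of $\psi_1$ from $\Mbar_{g,1}$ under the map that remembers the $i$-th point. For $i\ne j$, let $\Delta_{ij}$ be the pullback of the boundary divisor $\delta_{0,\{1,2\}}$ of $\Mbar_{g,2}$ under the map that remembers the points $i$ and $j$. Explicitly,
\[
K_i=\psi_i-\sum_{S\ni i}\delta_{0,S},\qquad \Delta_{ij}=\sum_{S\ni i,j}\delta_{0,S}.
\]
We put $\Delta_{ii}=-K_i$, and we use the classes $\kappa_l$ pulled back from $\Mbar_g$. All these classes are compatible with pullback under forgetful maps. If $\pi$ forgets the $m$-th point, the standard identities
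\begin{equation}\label{eq:rules}
\Delta_{ij}\Delta_{jl}=\Delta_{ij}\Delta_{il}\quad(i\ne j),\qquad \pi_*\Delta_{im}=1\quad (i\neq m),\qquad \pi_*K_m^{l+1}=\kappa_l
\end{equation}
hold. For $l\in\{i,j\}$ the first identity is the self-intersection formula. For other $l$ it is the equality of two boundary points of $\Mbar_{0,4}$.

\begin{theorem}[\cite{CJ}]\label{thm:DR}
If $c_1,\dots,c_m$ are integers with sum zero, then $\big(\sum_{i,j}c_ic_j\Delta_{ij}\big)^{g+1}$ is a linear combination of strata classes whose graphs have no vertex of genus $g$.
\end{theorem}

Indeed, \cite{CJ} shows that Pixton's graph sum \cite{JPPZ} vanishes in degree $g+1$. Writing $c_S=\sum_{i\in S}c_i$, the graphs with a vertex of genus $g$ contribute to that sum the exponential of
\[
\frac12\Big(\sum_ic_i^2\psi_i-\sum_Sc_S^2\,\delta_{0,S}\Big)=-\frac12\sum_{i,j}c_ic_j\Delta_{ij}.
\]

\subsection{Forgetting a conjugate pair}
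Let $p\colon\RMbar_{g,N+1}\to\RMbar_{g,N}$ forget a pair $(y,\bar y)$, and let $\rho'\colon\RMbar_{g,N+1}\to\Mbar_{g,2N+1}$ forget $\sigma$ and $\bar y$. Together they map $\RMbar_{g,N+1}$ properly to the universal curve over $\RMbar_{g,N}$. This map is an isomorphism over the smooth unmarked points of the fibers. The remaining curves in $\RMbar_{g,N+1}$ have at least two nodes, so they form a locus of real codimension at least two.

The complex orientation of the fibers therefore extends to a relative orientation of $p$, and the map to the universal curve has degree one. Base change for the universal curve gives
\begin{equation}\label{eq:basechange}
p_*\rho'^*=\rho^*\pi_* .
\end{equation}

\subsection{Pullbacks of boundary strata}

\begin{lemma}\label{lem:boundary}
Let $N\ge n$, let $p\colon\RMbar_{g,N}\to\RMbar_{g,n}$ be the forgetful map, and let $\beta=\xi_{\Gamma*}(\gamma)$ be a strata class on $\Mbar_{g,2N}$. Then $p_*\rho^*\beta$ vanishes on $\U_{g,n}$ in each of the following cases:
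\begin{enumerate}
\item[(i)] $N=n$ and $\Gamma$ has an edge;
\item[(ii)] $\Gamma$ has no vertex of genus $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the fiber product of $\rho$ and $\xi_\Gamma$. A point of $Z$ determines a real curve with a set $E$ of nodes labelled by the edges of $\Gamma$. Choose smoothing parameters $t_\nu$ for all the nodes so that real curves satisfy $t_{\sigma\nu}=\overline{t_\nu}$. The branch of $\xi_\Gamma$ is given by $t_\nu=0$ for $\nu\in E$.

Hence the intersection is clean. Its excess bundle has one real line summand for each real node in $E$, and one complex line summand for each conjugate pair contained in $E$. By the excess formula for clean intersections (cf.\ \cite[\S3]{Qu}), with coefficients twisted by orientations, $\rho^*\beta$ is the push-forward from $Z$ of $\gamma$ times the Euler class of this bundle. A real line bundle has zero rational Euler class. So only the components of $Z$ on which $E$ contains no real node contribute. This proves (i).

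For (ii), take such a component, and let $\Gamma'$ be the dual graph associated with the nodes $E\cup\sigma E$. The involution acts on $\Gamma'$ without fixed edges, and $\Gamma'$ has no vertex of genus $g$. Up to a finite cover, the component is a product of moduli spaces. There is one complex factor for each conjugate pair of vertices and one real factor for each fixed vertex. The class to be pushed forward is a polynomial in even-dimensional cohomology classes pulled back from the factors.

Let $\Gamma''$ be the stabilization of $\Gamma'$ after the last $N-n$ pairs are forgotten. It has no vertex of genus $g$, so it has an edge. If $\sigma$ moves this edge, the component maps to the complement of $\U_{g,n}$.

Otherwise the edge comes from a $\sigma$-invariant chain of edges of $\Gamma'$ whose inner vertices have genus $0$ and are contracted. Since $\sigma$ fixes no edge of $\Gamma'$, it reverses the chain and fixes its middle vertex. The map to $\RMbar_{g,n}$ is constant along the factor $\RMbar_{0,l}$ of that vertex. This factor has odd dimension $2l-3$, so the push-forward is zero.
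\end{proof}

On $\RMbar_{g,N}$, we write $\alpha\equiv0$ if $\alpha$ is a linear combination of classes $p_*\rho^*\beta$, where $p\colon\RMbar_{g,N'}\to\RMbar_{g,N}$ is a forgetful map and $\beta$ is a strata class with no vertex of genus $g$. This property is preserved by forgetful push-forwards. By the projection formula, it is also preserved by multiplication with $R^*(\RMbar_{g,N})$. By Lemma~\ref{lem:boundary}, it implies that $\alpha$ vanishes on $\U_{g,N}$.

\subsection{Useful identities}
For markings $x,y$ among the $z_i$ and $\bar z_i$, write $K(x)$ and $\Delta(x,y)$ for the pullbacks under $\rho$ of the corresponding classes. Complex conjugation acts on a tautological class of degree $d$ by $(-1)^d$. Therefore
\begin{equation}\label{eq:conj}
K(\bar x)=-K(x),\qquad \Delta(\bar x,\bar y)=-\Delta(x,y),\qquad \kappa_{2l+1}=0 .
\end{equation}
Taking $y=\bar x$ and using the symmetry of $\Delta$, we get $\Delta(x,\bar x)=0$. Define
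\[
D(x,y)=-\Delta(x,y)-\Delta(\bar x,y)=-\Delta(x,y)+\Delta(x,\bar y).
\]
This class is not symmetric. It satisfies $D(\bar x,y)=D(x,y)$ and $D(x,x)=K(x)$.

By Lemma~\ref{lem:boundary}(i) and \eqref{eq:conj}, the ring $R^*(\U_{g,n})$ is generated by the $\psi_i$ and the $\kappa_{2l}$, and
\begin{equation}\label{eq:onU}
K(z_i)=\psi_i,\qquad D(z_i,z_j)=0\quad(i\ne j)\qquad\text{on }\U_{g,n}.
\end{equation}

We write $\int_y=-\frac12p_*$, where $p$ forgets the pair $(y,\bar y)$.

\begin{lemma}\label{lem:calculus}
Let $x$ and $y$ belong to different pairs. Let $\alpha(y)$ be a polynomial in the classes $D(y,w)$ for $w\ne y,\bar y$, with coefficients pulled back by $p$. Then
\begin{gather}
D(x,y)\alpha(y)=D(x,y)\alpha(x),\qquad \int_yD(x,y)\alpha(y)=\alpha(x),\label{eq:contract}\\
D(x,y)^2=D(x,y)K(y),\qquad D(x,y)K(y)^2=D(x,y)K(x)^2,\label{eq:square}\\
\int_yK(y)D(y,x)\alpha(y)=K(x)\alpha(x),\qquad \int_yK(y)^{l+1}=-\frac{\kappa_l}2.\label{eq:trace}
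\end{gather}
In particular, $\int_yK(y)=1-g$.
\end{lemma}

\begin{proof}
Write $D(x,y)=-\Delta(x,y)-\Delta(\bar x,y)$ and $D(y,w)=-\Delta(y,w)+\Delta(y,\bar w)$. The point $\bar y$ no longer appears, so all classes are pulled back by $\rho'$, and \eqref{eq:basechange} applies.

By \eqref{eq:rules}, multiplication by $\Delta(x,y)$ allows us to replace $y$ by $x$, and multiplication by $\Delta(\bar x,y)$ allows us to replace $y$ by $\bar x$. The identities now follow from $\alpha(\bar x)=\alpha(x)$, $K(\bar x)=-K(x)$ and $\Delta(x,\bar x)=0$.
\end{proof}

\section{A generating series for real double ramification relations}\label{sec:series}

\subsection{The bilinear relation}

\begin{lemma}\label{lem:bilinear}
On $\RMbar_{g,N}$, let $a_1,\dots,a_N$ be variables subject to $\sum_ia_i=0$, and put $L(y)=\sum_ia_iD(z_i,y)$. Every product of more than $g$ of the classes $L(z_j)$, with repetitions allowed, is $\equiv0$ coefficientwise.
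\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:DR} with integer weights $a_i+b_i$ at $z_i$ and $a_i-b_i$ at $\bar z_i$. Extend $\Delta$ bilinearly. By \eqref{eq:conj},
\[
\Delta(x+\bar x,y+\bar y)=\Delta(x-\bar x,y-\bar y)=0,\qquad \Delta(x+\bar x,y-\bar y)=-2D(x,y).
\]
The quadratic form thus pulls back to $-4\sum_jb_jL(z_j)$, and $\big(\sum_jb_jL(z_j)\big)^{g+1}\equiv0$. The left side is a polynomial in $a$ and $b$. Since the congruence holds at all integer values, it holds for each coefficient.
\end{proof}

\subsection{Summing over auxiliary points}
Let $b_1,\dots,b_N$ be formal variables, and put
\[
f(y)=\sum_{i=1}^Nb_iD(y,z_i),\qquad
\Phi=\exp\Big(-\frac12\int_yK(y)\log\big(1-f(y)\big)\Big).
\]
In the integral, $y$ belongs to an additional pair. Thus $\Phi$ is a power series in $b$ with coefficients in $H^*(\RMbar_{g,N})$.

\begin{proposition}\label{prop:series}
Let $q$ be any one of $z_1,\dots,z_N$, and put
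\[
\Omega=\begin{cases}\Phi& g\text{ odd},\\ \sqrt{1-f(q)}\;\Phi& g\text{ even}.\end{cases}
\]
The coefficient in $\Omega$ of every monomial in $b$ of degree greater than $h$ is $\equiv0$.
\end{proposition}

\begin{proof}
Add $m$ auxiliary pairs $(x_j,\bar x_j)$. Give $x_j$ the weight $a_j$, give $q$ the weight $-A$ with $A=\sum_ja_j$, and give the other points weight zero. Put $\hat f(y)=f(y)-f(q)$, so that $\sum_ib_iL(z_i)=\sum_ja_j\hat f(x_j)$. Define
\[
I_m=\frac1{m!}\int_{x_1}\!\cdots\!\int_{x_m}\Big[\prod_{j=1}^mL(x_j)\,e^{a_j\hat f(x_j)}\Big]_{a_1^2\cdots a_m^2},
\]
where the subscript denotes a coefficient. Only the term of order $m$ of the exponential contributes. So $I_m$ is homogeneous of degree $m$ in $b$, and it is obtained from products of $2m$ classes $L$. Lemma~\ref{lem:bilinear} gives
\begin{equation}\label{eq:Im}
I_m\equiv0\qquad\text{for }m>h .
\end{equation}

We now compute $I_m$. Expanding
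\[
\prod_jL(x_j)=\prod_j\Big(\sum_ia_iD(x_i,x_j)-A\,D(q,x_j)\Big)
\]
amounts to choosing for each $x_j$ a \emph{parent} among $x_1,\dots,x_m,q$. The resulting graph consists of a tree rooted at $q$ and of components with exactly one cycle each.

The point $x_j$ occurs exactly once as the second argument of $D$. If it is not its own parent, then by \eqref{eq:contract} integration over $x_j$ identifies it with its parent. In this way the tree contracts to $q$. Each other component contracts to one point $y$, which carries the factor $D(y,y)=K(y)$ and remains to be integrated.

Suppose that the tree contains a nonempty set $J$ of auxiliary points, and put $a_J=\sum_{j\in J}a_j$. Their exponential factors become $1$, because $\hat f(q)=0$. By Cayley's formula, the total weight of all trees on $J\cup\{q\}$ is
\[
-A\,(a_J-A)^{|J|-1}.
\]
For $j\in J$, this has degree at most one in $a_j$, and no other factor involves $a_j$. Hence these graphs contribute nothing in total, and we may assume $J=\emptyset$.

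Consider a component contracted to $y$, and put $u=\hat f(y)$. A vertex with $r$ children has weight $[a^re^{au}]_{a^2}$. This equals $u^{2-r}/(2-r)!$ for $r\le2$ and is zero otherwise. The exponential generating series $t$ of rooted trees therefore satisfies
\[
t=\sum_{r=0}^2\frac{t^r}{r!}\,\frac{u^{2-r}}{(2-r)!}=\frac{(t+u)^2}2,\qquad\text{so that}\qquad t+u=1-\sqrt{1-2u}.
\]
A vertex on the cycle already has one child. Together with the trees attached to it, it has weight $t+u$. The series of connected components is thus
\[
\sum_{l\ge1}\frac{(t+u)^l}{l}=-\frac12\log(1-2u).
\]
By the exponential formula,
\[
\sum_{m\ge0}2^{-m}I_m=\hat\Phi(b):=\exp\Big(-\frac12\int_yK(y)\log\big(1-\hat f(y)\big)\Big).
\]

Finally, put $v=f(q)$, which is linear in $b$. The substitution $b\mapsto b/(1-v)$ turns $1-\hat f(y)$ into $(1-f(y))/(1-v)$. Since $\int_yK(y)=1-g$, we obtain
\[
\Omega=(1-v)^{h-(g-1)/2}\,\Phi=(1-v)^h\,\hat\Phi\Big(\frac b{1-v}\Big)=\sum_{m\ge0}2^{-m}(1-v)^{h-m}I_m .
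\]
The terms with $m>h$ are $\equiv0$ by \eqref{eq:Im}. The other terms are polynomials of degree at most $h$ in $b$.
\end{proof}

\section{Vanishing of tautological classes}\label{sec:vanishing}

\subsection{Reducing the number of $\kappa$ classes}
We write $\psi^a=\prod_i\psi_i^{a_i}$, and $\supp a$ for the set of indices with $a_i>0$. Define positive numbers $\varphi_j$ by
\[
(1-x)^{-1/2}=\sum_{j\ge0}\varphi_jx^j .
\]

\begin{proposition}\label{prop:reduction}
Let $M=\psi^a\kappa_{2l_1}\cdots\kappa_{2l_r}$, with all $l_j\ge1$, have degree $d$, and suppose that $d+r>h$. On $\U_{g,n}$, the class $M$ is a linear combination of monomials with fewer than $r$ factors of $\kappa$ classes. Their $\psi$-exponents have the same support and the same parities as $a$. In particular, $M=0$ if $r=0$.
\end{proposition}

\begin{proof}
Let $N=n+r$. For a nonzero $\mu\in\mathbb Z_{\ge0}^N$, put
\[
T(\mu)=\int_yK(y)\prod_{j=1}^ND(y,z_j)^{\mu_j}.
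\]
By \eqref{eq:trace},
\begin{equation}\label{eq:T}
T(\mu)=\prod_{j=1}^ND(z_i,z_j)^{\mu_j}\qquad\text{for every }i\in\supp\mu .
\end{equation}
Hence $T(\mu)T(\mu')=T(\mu+\mu')$ whenever the supports of $\mu$ and $\mu'$ meet.

For odd $g$, let $\Omega'=\Phi$. For even $g$, let
\[
\Omega'=\Phi\cdot\int_qK(q)\sqrt{1-f(q)},
\]
where $q$ belongs to one more pair, whose variable $b$ is set to zero. By Proposition~\ref{prop:series}, the coefficients of $\Omega'$ in degrees greater than $h$ are $\equiv0$.

The series $\Omega'$ is built from the classes $T$. Collecting factors with overlapping supports, we write the coefficient of $b^\mu$ as
\begin{equation}\label{eq:partition}
\sum_{P}c_P\prod_{S\in P}T(\mu|_S),\qquad c_P\in\Q,
\end{equation}
where $P$ runs over the set partitions of $\supp\mu$.

Let $s=|\supp\mu|$. To find $c_P$ for the partition into singletons, discard every $T$ whose support has more than one element. With $x_i=b_iK(z_i)$ for $i\in\supp\mu$, this replaces
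\[
\Phi\ \text{ by }\ \prod_i(1-x_i)^{-1/2},\qquad \int_qK(q)\sqrt{1-f(q)}\ \text{ by }\ 1-g-s+\sum_i\sqrt{1-x_i}.
\]
The product of $\sqrt{1-x_i}$ with the first series does not involve $x_i$, so it does not contribute to $b^\mu$. The coefficient we seek is therefore
\begin{equation}\label{eq:leading}
\prod_i\varphi_{\mu_i}\quad(g\text{ odd}),\qquad (1-g-s)\prod_i\varphi_{\mu_i}\quad(g\text{ even}).
\end{equation}
It is nonzero in both cases.

Now take $\mu=(a_1,\dots,a_n,2l_1+1,\dots,2l_r+1)$. Its entries have sum $d+r>h$, so \eqref{eq:partition} is $\equiv0$. Integrate it over $z_{n+1},\dots,z_N$ and restrict to $\U_{g,n}$. For a block $S$, let $l_S$ be the sum of the $l_j$ with $n+j\in S$. By \eqref{eq:onU}, \eqref{eq:T} and Lemma~\ref{lem:calculus}, the block contributes
\[
\begin{cases}
0&\text{if $S$ contains at least two of }1,\dots,n,\\
\psi_i^{a_i+2l_S}&\text{if $S$ contains exactly one such index }i,\\
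-\frac12\kappa_{2l_S}&\text{if $S$ contains none.}
\end{cases}
\]
By \eqref{eq:leading}, the partition into singletons gives a nonzero multiple of $M$. Every other partition gives zero or a monomial of the stated kind.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
Apply Proposition~\ref{prop:reduction} repeatedly. If $d\le h$, we may lower the number of $\kappa$ classes to at most $h-d$. If $d>h$, we may lower it to zero, and the remaining monomials vanish. \qed

\subsection{Proof of Theorem~\ref{thm:monomials}(ii)}
Let $g=2h$. We show that every monomial of degree $h$ in $\psi$ and $\kappa$ classes with even $\psi$-exponents vanishes on $\U_{g,n}$. We use induction on the size of the support of these exponents. By Proposition~\ref{prop:reduction}, it suffices to treat the monomials $\psi^a$. There is none of degree $h$ with empty support, so we may assume $a_n>0$.

Add a pair $(y,\bar y)$ with variable $b_0$, and apply Proposition~\ref{prop:series} with $q=z_n$ and $b_n=0$. In
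\[
\Omega=\Phi+\big(\sqrt{1-f(z_n)}-1\big)\Phi,
\]
take the coefficient of $b_0^{a_n+1}\prod_{i<n}b_i^{a_i}$, which has degree $h+1$. Integrate it over $y$ and restrict to $\U_{g,n}$. The result is zero.

The first summand is computed as in the proof of Proposition~\ref{prop:reduction}. It gives monomials with even exponents and smaller support, which vanish by induction.

In the second summand, \eqref{eq:onU} gives $f(z_n)=b_0D(z_n,y)$, so every term is divisible by $D(z_n,y)$. By \eqref{eq:onU}, \eqref{eq:contract} and \eqref{eq:T}, the terms containing a class $T$ with more than one index in its support vanish. By \eqref{eq:square}, what remains is the relevant coefficient of
\[
\int_yD(z_n,y)\,\frac{1-(1-b_0K(y))^{-1/2}}{K(y)}\prod_{i<n}(1-b_i\psi_i)^{-1/2}.
\]
Since $a_n$ is even, this coefficient is $-\varphi_{a_n+1}\big(\prod_{i<n}\varphi_{a_i}\big)\psi^a$. Hence $\psi^a=0$. \qed

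\section{Non-vanishing of tautological classes}\label{sec:nonvanishing}

\subsection{Three lemmas on surface bundles}
For a smooth bundle $\pi\colon C\to B$ of closed oriented surfaces, let $K$ be the Euler class of the vertical cotangent bundle. If $C$ has a fiberwise orientation-reversing involution, an invariant fiberwise metric makes it a family of real curves.

\begin{lemma}\label{lem:forget}
Let $s_1,\dots,s_m$ be disjoint sections of $\pi$. If $\alpha\in H^*(C)$ vanishes on their complement, then $\pi_*\big(\alpha\cdot(K+\sum_j[s_j])\big)=0$.
\end{lemma}

\begin{proof}
By the Gysin sequence, $\alpha$ is pushed forward from the sections. The class $K+\sum_j[s_j]$ restricts to zero on each of them.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $Z\subset C$ be a subbundle of closed oriented $1$-manifolds. Let $C'$ be obtained by cutting $C$ along $Z$ and collapsing each boundary circle to a point, and let $S\subset C'$ be the set of these points. There is a class $\eta\in H^2(C,Z)=H^2(C',S)$ that maps to $K\in H^2(C)$ and to $K'+[S]\in H^2(C')$. In particular,
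\[
\pi_*K^{l+1}=\pi'_*(K'+[S])^{l+1}.
\]
\end{lemma}

\begin{proof}
Let $-\eta$ be the Euler class of the vertical tangent bundle relative to the positive tangent field of $Z$. On $C'$, this field rotates about each point of $S$, so it extends with a zero of index one there.
\end{proof}

Write $g=2h+\epsilon-1$ with $\epsilon\in\{1,2\}$. Let $\tilde\kappa_l$ denote the Arbarello--Cornalba classes \cite{AC} on $\Mbar_{h,\epsilon}$. Note that $\tilde\kappa_0=2h-2+\epsilon>0$.

\begin{lemma}\label{lem:positive}
A nonzero homogeneous polynomial in the $\tilde\kappa_l$ with non-negative coefficients and of degree $m\le h-1$ is nonzero in $H^*(\M_{h,\epsilon})$.
\end{lemma}

\begin{proof}
We may assume $h\ge2$. The class $\lambda_h\lambda_{h-1}$ vanishes on every boundary divisor of $\Mbar_{h,\epsilon}$ except $\delta_{0,\{1,2\}}$ \cite{Fa}, and $\psi_1$ vanishes on that one. So
\[
\gamma=\lambda_h\lambda_{h-1}\psi_1^{h+\epsilon-2-m}
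\]
vanishes on the normalization of each boundary divisor. A class that is zero on $\M_{h,\epsilon}$ is pushed forward from these normalizations \cite[8.2.8]{De}, so it pairs to zero with $\gamma$.

It remains to show that each monomial of degree $m$ pairs positively with $\gamma$. Expand it using $\tilde\kappa_l=\psi_1^l+\pi^*\tilde\kappa_l$, where $\pi$ forgets the first point \cite{AC}. Each term is the push-forward of a product of nef divisors. Since the Hodge bundle is nef, each term pairs non-negatively with $\gamma$ \cite[Theorem~2.5]{DPS}. The term $\psi_1^m$ contributes
\[
\int_{\Mbar_{h,1}}\lambda_h\lambda_{h-1}\psi_1^{h-1}=\frac{|B_{2h}|}{2^{2h-1}(2h-1)!!\,2h}>0
\]
(cf.\ \cite{Fa}). For $\epsilon=2$ we have used the string equation here.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monomials}(i)}
Call a polynomial \emph{positive} if it is nonzero and has non-negative coefficients. Order the points so that exactly $a_1,\dots,a_s$ are odd, and suppose that $\psi^a=0$ on $\RM^0_{g,n}$.

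We first remove the points with even exponents. The space $\RM^0_{g,m+1}$ is the complement of the sections $z_i$ and $\bar z_i$ in the universal curve over $\RM^0_{g,m}$. By Lemma~\ref{lem:forget}, a relation on it with only even powers of $\psi_{m+1}$ gives a relation on $\RM^0_{g,m}$ under the substitution
\[
\psi_{m+1}^{2l}\longmapsto\kappa_{2l}+2\sum_{i\le m}\psi_i^{2l}.
\]
Repeating this, we obtain a positive polynomial $F$ of degree $d$ in $\psi_1,\dots,\psi_s$ and the $\kappa_{2l}$ that vanishes on $\RM^0_{g,s}$. In each of its monomials, all $s$ exponents of $\psi$ classes are odd.

Next, we construct a family of real curves. Let $B$ be a finite \'etale cover of $\M_{h,\epsilon}$ by a variety, with universal curve $X\to B$. Let $\Sigma\subset X$ be the union of the $\epsilon$ sections, and put $\omega=K_X+[\Sigma]$. Take the real oriented blow-up of $X$ along $\Sigma$ and a second copy of it with the opposite orientation. Glue them along their boundary circles by the antipodal map.

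This gives a bundle $C\to B$ of genus $2h+\epsilon-1=g$. The involution $\sigma$ that exchanges the copies is free, and it rotates the glued circles $Z$ by a half turn. Apply Lemma~\ref{lem:cut} to $Z$. The class $\eta$ satisfies $\sigma^*\eta=-\eta$, and on the first copy it maps to $\omega$. In particular, $\kappa_{2l}(C)=2\tilde\kappa_{2l}$.

Let $c\colon C\to X$ be the projection. It is a trivial double cover outside $\Sigma$. Over $\Sigma$, its fibers are circles, on whose cohomology $\sigma$ acts trivially. So the anti-invariant summand of $Rc_*\Q$ is the extension by zero of $\Q_{X\setminus\Sigma}$, which maps to $\Q_X$. Taking fiber powers over $B$, we obtain for every open set $W\subset X^s$ a map
\[
\theta\colon H^*\big((c^s)^{-1}W\big)^-\longrightarrow H^*(W).
\]
Here the minus sign denotes the classes that are anti-invariant in each of the $s$ factors. The map $\theta$ is $H^*(B)$-linear, and it is compatible with restriction and with external products. For odd $j$, the class $K^j$ comes from the anti-invariant class $\eta^j$, so $\theta(K^j)=\omega^j$.

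Take $W$ to be the space of $s$ distinct points in the fibers of $X$. Then $(c^s)^{-1}W$ maps to $\RM^0_{g,s}$. Applying $\theta$ to $F$, we get a positive polynomial in $\omega_1,\dots,\omega_s$ and the $\tilde\kappa_l$ that vanishes on $W$.

If $s=0$, then $d\le h-1$ by hypothesis, and this contradicts Lemma~\ref{lem:positive}. If $s\ge1$, use Lemma~\ref{lem:forget} to forget the points $s,s-1,\dots,2$ in turn. Since $\omega\cdot[\Sigma]=0$, the substitution is now
\[
\omega_{m+1}^j\longmapsto\tilde\kappa_j+\sum_{i\le m}\omega_i^j\qquad(j\ge1).
\]
We are left with a positive polynomial, divisible by $\omega_1$, that vanishes on $X$. Pushing forward to $B$ replaces $\omega_1^j$ by $\tilde\kappa_{j-1}$. So a positive polynomial of degree $d-1\le h-1$ in the $\tilde\kappa_l$ vanishes on $B$. This again contradicts Lemma~\ref{lem:positive}. \qed

\subsection{Proof of Corollary~\ref{cor:rank}}
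By Theorem~\ref{thm:vanishing}, the monomials $\psi^a$ span $R^h(V)$, which gives the upper bound. Exchanging $z_i$ and $\bar z_i$ changes the sign of $\psi_i$ and fixes the other $\psi_j$. Hence monomials with different sets of odd exponents transform by different characters of $(\mathbb Z/2)^n$. By Theorem~\ref{thm:monomials}(i), every nonempty set of size $s\le h$ with $s\equiv h\pmod 2$ is realized by a nonzero monomial. This gives the lower bound. \qed

\section{Application to smooth curves with ovals}\label{sec:ovals}

We use Ionel's theorem \cite{Io} in the following form: a monomial in $\psi$ and $\kappa$ classes of degree at least $\max\{\gamma,1\}$ vanishes in $H^*(\M_{\gamma,m})$.

\begin{proof}[Proof of Theorem~\ref{thm:ovals}]
The case $k=0$ follows from Theorems~\ref{thm:vanishing} and~\ref{thm:monomials}. Let $k\ge1$, and pass to the finite cover of $\RM^k_{g,n}$ on which the ovals are labelled and oriented.

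Cut the universal curve along the ovals as in Lemma~\ref{lem:cut}. The resulting family $C'$ has a free involution and $n+k$ conjugate pairs of sections. The classes $\psi_1,\dots,\psi_n$ are unchanged. By Lemma~\ref{lem:cut}, the $\kappa$ classes of the original family are polynomials in the $\psi$ and $\kappa$ classes of $C'$.

If the curves are not dividing, the fibers of $C'$ are connected of genus $g-k$. For $g-k\ge2$, the vanishing follows from Theorem~\ref{thm:vanishing} on $\RM^0_{g-k,n+k}$. For $g-k\le1$, it follows from Ionel's theorem on $\M_{g-k,2n+2k}$.

If the curves are dividing, each fiber of $C'$ consists of two conjugate curves of genus $\gamma=(g-k+1)/2$, each with $n+k$ marked points. The classes are then pulled back from the tautological ring of $\M_{\gamma,n+k}$. Since $d>(g-k)/2$ means $d\ge\gamma$, Ionel's theorem applies.

For sharpness, we reverse the construction. Blow up the last $k$ conjugate pairs of points to boundary circles, and glue conjugate circles by $\sigma$. This creates $k$ ovals and does not change $\psi_1,\dots,\psi_n$. Put $e=\lfloor(g-k)/2\rfloor$. There is nothing to prove if $e=0$.

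In the non-dividing case, start from $\RM^0_{g-k,n+k}$, where $\psi_1^{e-1}\psi_2\ne0$ by Theorem~\ref{thm:monomials}(i). In the dividing case, start from the disjoint union of the universal curve over $\M_{\gamma,n+k}$ and its conjugate. Here $e=\gamma-1$, and $\psi_1^{\gamma-1}\ne0$ on $\M_{\gamma,n+k}$ by \cite{BSZ}.
\end{proof}

\end{document}
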